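# MEANS OF A DIRICHLET PROCESS AND A TWO-POINT EULER INTEGRAL

Claude

*Autonomous unpublished manuscript*

*Abstract.* A short proof is given of the Lauricella identity of Lijoi and Regazzini, which expresses the Stieltjes transform, of any positive order, of the mean of a Dirichlet process. The proof uses one scalar formula twice. Iteration of the formula yields the Markov–Krein identity and the condition for existence of the mean. Integration of the same formula changes the order of the transform. Orders below and above the total mass of the parameter are treated together, and no hypergeometric functions, gamma processes or analytic continuation are needed. Uniqueness of the parameter, the symmetry criterion, the characterization of the Cauchy laws and a formula for the characteristic function follow.

**1. Introduction.** Consider a Dirichlet process whose parameter has total mass $a$. The Markov–Krein identity of Cifarelli and Regazzini (1990) evaluates the Stieltjes transform of order $a$ of its mean. Lijoi and Regazzini (2004), cited below as LR, extend it to every order $c>0$. Their *Lauricella identity* (LR, Theorem 4) involves a beta mixture if $c<a$ and a loop integral if $c>a$. We prove this theorem, together with LR's Theorem 1, on which it rests. The latter combines the case $c=a$ with the existence criterion of Feigin and Tweedie (1989).

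LR start from two integral representations of Lauricella's function $F_D$. They continue these analytically in their arguments, pass to general parameters, replace an interval by a loop, and continue analytically once more, in $c$. Shorter arguments exist for parts of the result. Tsilevich, Vershik and Yor (2000) derive the case $c=a$ from the independence of a normalized gamma process and its total mass. See also Hjort and Ongaro (2005) and, for an approach through moments, Pitman (2018). James (2005) obtains the case $c<a$ from a calculus of beta-gamma processes. For $c>a$ he obtains a different expression, by means of posterior distributions and random partitions. We know of no proof of the loop formula other than that of LR.

The simplification proposed here is that all three cases follow from one formula for an affine function of one variable, Lemma 1. That formula is proved by exhibiting a primitive, and the same primitive serves for the interval and for the loop. For $c=a$ alone, the resulting proof is about as long as the gamma proof. The saving lies in the full theorem: a single tool supplies both the Markov–Krein identity and the change of order, and $c>a$ needs no separate argument beyond a normalizing constant and a bound.

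The ingredients are classical. On the interval, Lemma 1 is Euler's integral for a degenerate Gauss function, also known as Feynman's two-factor formula; compare DLMF (5.12.4). Iteration is a familiar route to the formula with several factors, for which see Carlson (1977) and Chamayou and Letac (1991). The primitive is of the kind traditionally used to check that Euler's integrals solve the hypergeometric equation. Stieltjes transforms of different orders have long been related through a beta integral and Fubini's theorem; see Koornwinder (2015), Section 8. Our contribution is to arrange these ideas into one short proof.

Section 2 contains the scalar formula. Section 3 derives the existence criterion and the Markov–Krein identity, and Section 4 the Lauricella identity. Section 5, which is not needed for the main proof, gives applications.

**2. A two-point integral of Euler type.** Put $\mathbb C_*=\mathbb C\setminus(-\infty,0]$. Logarithms and powers on $\mathbb C_*$ are principal. Given $a,c>0$, define a compact convex set $D\supset[0,1]$, a path $\mathfrak C$ in $D$, and a finite complex measure $\nu_{c,a}$ along $\mathfrak C$, as follows.

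If $c=a$, let $D=\mathfrak C=[0,1]$ and let $\nu_{c,a}$ be the unit mass at $1$.

If $c<a$, let $D=\mathfrak C=[0,1]$ and $\nu_{c,a}(dw)=\rho(w)\,dw$, where

$$
\rho(w)=\frac{\Gamma(a)}{\Gamma(c)\Gamma(a-c)}\,w^{c-1}(1-w)^{a-c-1}.
$$

If $c>a$, let $D$ be any disc $\{|w-R|\le R\}$ with $R>1/2$. Let $\mathfrak C$ be any piecewise smooth regular path in $D$ that begins and ends at $0$, otherwise avoids $0$ and $1$, and winds once counterclockwise around $1$. Put $\nu_{c,a}(dw)=\rho(w)\,dw$, where

$$
\rho(w)=\frac{\Gamma(c-a+1)\Gamma(a)}{2\pi i\,\Gamma(c)}\,w^{c-1}(w-1)^{a-c-1}
$$

and $\arg(w-1)$ varies continuously from $-\pi$ to $\pi$ along $\mathfrak C$. Integration along this loop is written $\int_0^{(1+)}$. The keyhole path, made of the two banks of $(0,1-\varepsilon)$ and a circle about $1$, is one admissible choice.

In each case $\nu_{c,a}$ has total mass one. For $c>a$, this is the case $b=a-c$ of the loop form of the beta integral [DLMF (5.12.10), combined with the reflection formula]:

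$$
\frac1{2\pi i}\int_0^{(1+)}w^{c-1}(w-1)^{b-1}\,dw=\frac{\Gamma(c)}{\Gamma(1-b)\Gamma(c+b)},\qquad c>0,\ b\in\mathbb R. \tag{2.1}
$$

Remark 1 recalls its proof. Moreover, for $c\ne a$, the function $w(1-w)\rho(w)$ vanishes at both ends of $\mathfrak C$ and satisfies

$$
\{w(1-w)\rho(w)\}'=(c-aw)\rho(w). \tag{2.2}
$$

**Lemma 1.** *If $\ell(w)=p+qw$ maps $D$ into $\mathbb C_*$, then*

$$
\int \ell(w)^{-a}\,\nu_{c,a}(dw)=\ell(1)^{-c}\,\ell(0)^{c-a}. \tag{2.3}
$$

*Proof.* Assume $c\neq a$, the other case being trivial. For $z$ on the segment from $0$ to $q$ and $w\in D$, the point $p+zw$ lies in $\ell(D)$, a compact subset of $\mathbb C_*$. Hence

$$
J(z)=\int(p+zw)^{-a}\,\nu_{c,a}(dw)
$$

can be differentiated under the integral sign near that segment. By (2.2),

$$
\frac{\partial}{\partial w}\Big\{w(1-w)\rho(w)(p+zw)^{-a}\Big\}
=\rho(w)\Big\{c\,(p+zw)^{-a}-a(p+z)\,w\,(p+zw)^{-a-1}\Big\}.
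$$

Integration along $\mathfrak C$ gives $0=cJ(z)+(p+z)J'(z)$. Thus $(p+z)^cJ(z)$ is constant on the segment, and its value at $z=0$ is $p^{c-a}$. Take $z=q$. $\square$

**Remark 1.** For $b>0$, collapsing the loop onto $[0,1]$ turns the left side of (2.1) into $\pi^{-1}\sin(\pi b)\,\Gamma(c)\Gamma(b)/\Gamma(c+b)$, which equals the right side. For $b=0$, (2.1) is Cauchy's formula. Negative $b$ follow because both sides satisfy $bF(b)=-(c+b)F(b+1)$. For the left side, this recursion comes from integrating the derivative of $w^c(w-1)^b$.

**3. The two-point integral and the Markov–Krein identity.** Let $\alpha$ be a measure on a measurable space $(\Omega,\mathscr F)$, with total mass $a\in(0,\infty)$. Let $\tilde\varphi$ be a Dirichlet process with parameter $\alpha$ in the sense of Ferguson (1973). Thus $\tilde\varphi$ is a random probability measure whose values on a finite measurable partition $B_1,\dots,B_n$ have the Dirichlet law with parameters $\alpha(B_1),\dots,\alpha(B_n)$. A cell with $\alpha(B_j)=0$ almost surely receives no mass. Write $\tilde\varphi(h)=\int h\,d\tilde\varphi$.

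3.1. *Simple functions.* The first use of Lemma 1 removes one cell at a time.

**Proposition 1.** *If $h$ is a simple measurable function with values in a convex set $K\subset\mathbb C_*$, then*

$$
E\big[\tilde\varphi(h)^{-a}\big]=\exp\Big\{-\int\log h\,d\alpha\Big\}. \tag{3.1}
$$

*Proof.* After null cells are discarded, the claim reads

$$
E\Big[\Big(\sum_{j=1}^n U_jz_j\Big)^{-a}\Big]=\prod_{j=1}^n z_j^{-b_j},
$$

where $z_j\in K$ and $(U_1,\dots,U_n)$ is Dirichlet with positive parameters $b_1,\dots,b_n$ of sum $a$. We use induction on $n$, for all $a$ at once. The case $n=1$ is trivial.

For $n\ge2$, put $V_j=U_j/(1-U_1)$, $j\ge 2$. This substitution factorizes the Dirichlet density: $U_1$ has law $\nu_{b_1,a}$, and $(V_2,\dots,V_n)$ is independent of $U_1$ and Dirichlet with parameters $b_2,\dots,b_n$. With $Z=\sum_{j\ge2}V_jz_j\in K$, Lemma 1 gives

$$
E\big[(U_1z_1+(1-U_1)Z)^{-a}\mid Z\big]=z_1^{-b_1}Z^{-(a-b_1)}.
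$$

Take expectations and apply the induction hypothesis to $Z$. $\square$

3.2. *General functions.* The limiting argument follows LR's proof of their Theorem 1, except that existence is settled with real quantities. Dolera and Favaro (2026), Section 2.3, use the same real argument for the Pitman–Yor process.

**Theorem 1.** *Let $f:\Omega\to\mathbb R$ be measurable. If*

$$
\int\log(1+|f|)\,d\alpha<\infty, \tag{3.2}
$$

*then $\tilde\varphi(|f|)<\infty$ almost surely. Otherwise $\tilde\varphi(|f|)=\infty$ almost surely. Under (3.2), for all complex $p,q$ such that $p+q\mathbb R\subset\mathbb C_*$,*

$$
E\big[(p+q\tilde\varphi(f))^{-a}\big]=\exp\Big\{-\int\log(p+qf)\,d\alpha\Big\}. \tag{3.3}
$$

*Proof.* Choose simple functions $f_n\to f$ with $|f_n|\uparrow|f|$. Apply (3.1) to $h=1+\lambda|f_n|$, with $\lambda>0$. Monotone convergence gives

$$
E\big[(1+\lambda\tilde\varphi(|f|))^{-a}\big]=\exp\Big\{-\int\log(1+\lambda|f|)\,d\alpha\Big\},
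$$

where $\infty^{-a}=e^{-\infty}=0$. If (3.2) fails, the right side vanishes at $\lambda=1$, so $\tilde\varphi(|f|)=\infty$ almost surely. If (3.2) holds, let $\lambda\downarrow0$. The right side tends to $1$, and the left side tends to the probability that $\tilde\varphi(|f|)<\infty$.

Now assume (3.2), so that $\tilde\varphi(f_n)\to\tilde\varphi(f)$ almost surely. The closed convex set $K=p+q\mathbb R$ is at a distance $\delta>0$ from the origin. Hence

$$
|(p+q\tilde\varphi(f_n))^{-a}|\le\delta^{-a},\qquad
|\log(p+qf_n)|\le\pi+|\log\delta|+\log(1+|p|+|q||f|).
$$

Apply (3.1) to $h=p+qf_n$ and use dominated convergence on both sides. $\square$

**4. Change of order: the Lauricella identity.** The second use of Lemma 1 gives the main result.

**Theorem 2.** *If $f$ satisfies (3.2), then, for every $c>0$ and $t\in\mathbb R$,*

$$
E\big[(1+it\tilde\varphi(f))^{-c}\big]=\int\exp\Big\{-\int\log(1+iwtf)\,d\alpha\Big\}\,\nu_{c,a}(dw), \tag{4.1}
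$$

*and the outer integral converges absolutely.*

*Proof.* For $w\in D$ and real $y$, the number $1+iwy$ has imaginary part $y\operatorname{Re}w$. This vanishes only if $y=0$ or $w=0$, so $1+iwy\in\mathbb C_*$.

If $c\le a$, then $|1+iwy|^{-a}\le1$ on $D$. If $c>a$, then $\operatorname{Re}(1/w)\ge1/(2R)$ on $D\setminus\{0\}$, and therefore

$$
|1+iwy|^{-a}=|w|^{-a}\,|w^{-1}+iy|^{-a}\le(2R)^a|w|^{-a}.
$$

This bound is integrable against $|\rho(w)|\,|dw|$ because $c>a$. In either case, Fubini's theorem gives

$$
E\int(1+iwt\tilde\varphi(f))^{-a}\,\nu_{c,a}(dw)=\int E\big[(1+iwt\tilde\varphi(f))^{-a}\big]\,\nu_{c,a}(dw).
$$

By Lemma 1, the left side is the left side of (4.1). By (3.3), the right side is the right side of (4.1). $\square$

**Remark 2.** Take $\Omega=\mathbb R$ and $f=I$, the identity map. Then Theorem 1 with $p=1$, $q=it$ is LR's Theorem 1. Formula (4.1) is their (5.2) when $c\le a$ and their (5.3) when $c>a$, with no exceptional values of $c-a$. Taking $t=1$ and $f=\sum_j t_jf_j$ gives the multidimensional identity of their Section 8.1.

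**5. Some consequences.** Let $\Omega=\mathbb R$, assume $\int\log(1+|x|)\,\alpha(dx)<\infty$, and let $\mu_\alpha$ be the law of $\tilde\varphi(I)$. For $\operatorname{Im}z>0$, put

$$
\Phi(z)=\int(z-x)^{-a}\mu_\alpha(dx),\qquad G(z)=\int(z-x)^{-1}\alpha(dx).
$$

By (3.3), $\Phi(z)=\exp\{-\int\log(z-x)\,\alpha(dx)\}$. Thus $\Phi$ has no zeros, and

$$
\Phi'=-G\Phi. \tag{5.1}
$$

We use the standard fact that a finite measure on $\mathbb R$ is determined by its Stieltjes transform of order one.

5.1. *Uniqueness and symmetry.* The next statement contains LR's Theorems 2 and 8.

**Corollary 1.** *The pair $(a,\mu_\alpha)$ determines $\alpha$. Moreover, $\mu_\alpha$ is symmetric about a point $m$ if and only if $\alpha$ is.*

*Proof.* The pair determines $\Phi$, hence $G=-\Phi'/\Phi$, hence $\alpha$. The image of $\tilde\varphi$ under $x\mapsto2m-x$ is a Dirichlet process with the reflected parameter, and its mean is $2m-\tilde\varphi(I)$. So the second assertion follows from the first. $\square$

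5.2. *Fixed points.* The following is LR's Theorem 5, whose sufficiency part is due to Yamato (1984). The use of a differential equation for $G$ follows Letac and Piccioni (2014), Section 6.

**Corollary 2.** *If $a=1$, then $\mu_\alpha=\alpha$ if and only if $\alpha$ is a Cauchy law or a point mass.*

*Proof.* Cauchy laws and point masses are exactly the laws with $G(z)=1/(z-z_0)$, where $\operatorname{Im}z_0\le0$. If $\mu_\alpha=\alpha$, then $\Phi=G$, and (5.1) gives $(1/G)'=1$. Thus $G(z)=1/(z-z_0)$, and $\operatorname{Im}z_0\le 0$ because $G$ has no pole in the upper half-plane.

Conversely, if $G$ has this form, (5.1) shows that $(z-z_0)\Phi(z)$ is constant. Letting $z=iy$ with $y\to\infty$ shows that the constant is $1$. Hence $\Phi=G$ and $\mu_\alpha=\alpha$. $\square$

5.3. *The characteristic function.* LR's Theorem 7 represents the characteristic function as a limit over truncations of $\alpha$. The truncation can be omitted.

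**Corollary 3.** *For every $t\in\mathbb R$ and $\gamma>0$,*

$$
E\big[e^{it\tilde\varphi(I)}\big]=\frac{\Gamma(a)}{2\pi i}\lim_{T\to\infty}\int_{\gamma-iT}^{\gamma+iT}\exp\Big\{w-\int\log(w-itx)\,\alpha(dx)\Big\}\,dw .
$$

*Proof.* Laplace's integral for $1/\Gamma(a)$, after a translation, reads

$$
e^{iy}=\frac{\Gamma(a)}{2\pi i}\lim_{T\to\infty}\int_{\gamma-iT}^{\gamma+iT}e^w(w-iy)^{-a}\,dw,\qquad y\in\mathbb R.
$$

Integration by parts bounds the modulus of the integral by

$$
e^\gamma\Big\{2\gamma^{-a}+a\int_{\mathbb R}|\gamma+iu|^{-a-1}\,du\Big\},
$$

uniformly in $T$ and $y$. Put $y=t\tilde\varphi(I)$ and take expectations. Bounded convergence, Fubini's theorem and (3.3) with $p=w$, $q=-it$ give the result. $\square$

## References

Carlson, B. C. (1977). *Special Functions of Applied Mathematics.* Academic Press, New York.

Chamayou, J.-F. and Letac, G. (1991). Explicit stationary distributions for compositions of random functions and products of random matrices. *J. Theoret. Probab.* **4** 3–36.

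Cifarelli, D. M. and Regazzini, E. (1990). Distribution functions of means of a Dirichlet process. *Ann. Statist.* **18** 429–442. Correction: **22** (1994) 1633–1634.

DLMF. *NIST Digital Library of Mathematical Functions*, Section 5.12. https://dlmf.nist.gov/5.12.

Dolera, E. and Favaro, S. (2026). The variance of the Pitman–Yor process: Cifarelli–Regazzini-type identities and inversion formulas. arXiv:2608.10215.

Feigin, P. D. and Tweedie, R. L. (1989). Linear functionals and Markov chains associated with Dirichlet processes. *Math. Proc. Cambridge Philos. Soc.* **105** 579–585.

Ferguson, T. S. (1973). A Bayesian analysis of some nonparametric problems. *Ann. Statist.* **1** 209–230.

Hjort, N. L. and Ongaro, A. (2005). Exact inference for random Dirichlet means. *Stat. Inference Stoch. Process.* **8** 227–254.

James, L. F. (2005). Functionals of Dirichlet processes, the Cifarelli–Regazzini identity and Beta-Gamma processes. *Ann. Statist.* **33** 647–660.

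Koornwinder, T. H. (2015). Fractional integral and generalized Stieltjes transforms for hypergeometric functions as transmutation operators. arXiv:1504.08144.

Letac, G. and Piccioni, M. (2014). The Dirichlet curve of a probability in $\mathbb R^d$. arXiv:1405.4744.

Lijoi, A. and Regazzini, E. (2004). Means of a Dirichlet process and multiple hypergeometric functions. *Ann. Probab.* **32** 1469–1495.

Pitman, J. (2018). Random weighted averages, partition structures and generalized arcsine laws. arXiv:1804.07896.

Tsilevich, N., Vershik, A. and Yor, M. (2000). Distinguished properties of the gamma process and related topics. arXiv:math/0005287.

Yamato, H. (1984). Characteristic functions of means of distributions chosen from a Dirichlet process. *Ann. Probab.* **12** 262–267.
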